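\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\hh}{\tfrac12}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
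\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Cycl}{Cycl}

\begin{document}

\title{Existence of moment maps on quasi-Poisson manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the moment map from the hypotheses of the equivalence between
non-degenerate quasi-Poisson manifolds and quasi-Hamiltonian spaces. For a
compact semisimple group, every non-degenerate quasi-Poisson manifold has
exactly one moment map with values in the automorphism group of the Lie
algebra, given by an algebraic formula in the bivector field. A version holds
for all quadratic Lie algebras. For an arbitrary quasi-Poisson manifold of a
semisimple Lie algebra, we show that such a moment map exists if and only if a
linear condition on $1$-jets holds at each point. On compact manifolds,
existence is stable under perturbation.
\end{abstract}

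\maketitle

\section{Introduction}

The starting point of this paper is the main result of Alekseev,
Kosmann-Schwarzbach and Meinrenken \cite[Theorems 9.2 and 10.3]{AKM}. For a
compact Lie group $G$, they proved that a quasi-Poisson $G$-manifold
\emph{with a given moment map} is foliated by non-degenerate leaves, and that
the non-degenerate ones are equivalent to the quasi-Hamiltonian spaces of
\cite{AMM}. Our aim is to prove the equivalence when no moment map is given,
and to decide which quasi-Poisson manifolds have one.

Let $\g$ be a Lie algebra with an invariant non-degenerate symmetric bilinear
form, and let $\Gamma$ be the group of automorphisms of $\g$ preserving the
form. A quasi-Poisson structure on $M$ consists of an action
$\rho\colon M\times\g\to TM$ and an invariant bivector field $P$, whose
Jacobiator is prescribed by the Cartan $3$-tensor. It is non-degenerate if the
images of $P^\sharp$ and $\rho$ span $TM$. A symplectic action of a semisimple
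group is always Hamiltonian, but the literal analogue of this fact is false:
the group $G$, with $P=0$ and the two-sided action of $G\times G$, is
non-degenerate and has no moment map \cite[Example 5.2]{AKM}. We shall see that
the analogue becomes true once the target is taken to be $\Gamma$.

Our first main result, Theorem \ref{th:equivalence}, concerns the case where
$A=P^\sharp+\hh\rho\rho^*$ is invertible. For a definite form, this is the
same as non-degeneracy. We prove that the formulas
\[
\sigma=1-\rho^*A^{-1}\rho,\qquad \theta^*=A^{-1}\rho,\qquad
\om^\flat=A^{-1}-\hh\theta^*\theta
\]
give a bijection from these quasi-Poisson structures onto the
quasi-Hamiltonian structures $(\om,\theta,\sigma)$. If $\g$ is semisimple,
$\sigma\colon M\to\Gamma$ is the moment map. In general, $\theta$ and $\sigma$
are the Maurer--Cartan form and the adjoint action of a moment map defined on
the universal cover. It follows that the leaves of \emph{every} quasi-Poisson
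manifold of a compact group are quasi-Hamiltonian in this sense. We also obtain
the two obstructions to a $G$-valued moment map. Both vanish, for instance, if
$M$ is compact and simply connected, with non-zero Euler characteristic.

For a definite form, $\sigma$ can be defined at the degenerate points as well,
but it may be discontinuous there. Our second main result, Theorem
\ref{th:existence}, settles the existence problem for all semisimple $\g$,
compact or not. There is a $\Gamma$-valued moment map near a point $m$ if and
only if the linear equations $A\alpha=\xi_M$, $\xi\in\g$, can be solved to
first order at $m$. It is also equivalent that these equations have bounded
solutions near $m$, or that $\sigma$ be Lipschitz near $m$. As a consequence,
on a compact manifold every quasi-Poisson structure $C^2$-close to a
Hamiltonian one is Hamiltonian.

The results of \cite{AKM} have been extended several times. Bursztyn and
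Crainic \cite{BC} removed the compactness of $G$, described all Hamiltonian
quasi-Poisson manifolds by Dirac structures, and constructed the foliation
without a moment map. See \cite{ABM} for another approach and \cite{BIS} for
general Manin pairs. The map $A$ and its Lie algebroid, on which we rely
throughout, are due to Li-Bland and \v{S}evera \cite{LS1} (see also
\cite{Se}). They call $M$ \emph{quasi-symplectic} if $A$ is invertible, and
they identify the quasi-Hamiltonian spaces with the quasi-symplectic manifolds
equipped with a moment map. Moment maps twisted by an automorphism appear in
\cite{LS2,BY,Me,Kn}. In all these versions of the equivalence, the moment map
is part of the data.

The graph of $\sigma(m)$ is an analogue of the Lagrangian subalgebra that
Drinfeld \cite{Dr} attached to a point of a Poisson homogeneous space; see
\cite{EL}, and \cite{KMST} for homogeneous quasi-Poisson spaces. Weinstein
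\cite{We} proposed to regard this subalgebra as a universal moment map for
Poisson actions, noting that it is smooth on symplectic manifolds and
discontinuous in general. Theorem \ref{th:existence} says exactly where its
quasi-Poisson counterpart is smooth.

Section \ref{sec:quasi} recalls the Lie algebroids of a quasi-Poisson manifold,
and Section \ref{sec:moment} puts the moment map condition in infinitesimal
form. The map $\sigma$ is constructed in Section \ref{sec:sigma}. We prove the
equivalence theorem in Section \ref{sec:nondeg}, and apply it to the leaves in
Section \ref{sec:foli}. Sections \ref{sec:exist} and \ref{sec:stab} treat the
existence and the stability of moment maps in the degenerate case. They depend
on two lemmas, one on Lie algebras and one on Lie algebroids, which are proved
in Appendices \ref{app:inner} and \ref{app:persist}.

\vskip.3in
\begin{center}
{\sc Notations}
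\end{center}
\vskip.1in

Lie algebras are real and finite-dimensional, and manifolds have no boundary.
The form on $\g$ is written as a dot. It is not assumed definite unless we say
so. It identifies $\g^*$ with $\g$, and a star denotes the transpose of a
linear map. Thus $\gamma^*=\gamma^{-1}$ for $\gamma\in\Gamma$. We let $(e_i)$,
$(e^i)$ be dual bases of $\g$, and we sum over repeated indices. The symbol
$\Cycl$ stands for a sum over cyclic permutations.

A $\g$-manifold is a manifold $M$ with a Lie algebra homomorphism
$\xi\mapsto\xi_M$ into its vector fields. We write $\rho(\xi)=\xi_M$, so that
$\rho^*\alpha\cdot\xi=\la\alpha,\xi_M\ra$. For a bivector field $P$ and a
$2$-form $\om$, we set $P^\sharp\alpha=P(\alpha,\cdot)$,
$\{f,h\}=P(\dd f,\dd h)$ and $\om^\flat X=\iota_X\om$. A $\g$-valued $1$-form
$\theta$ is also viewed as a map $TM\to\g$. Then $\theta^*\xi$ is the $1$-form
$\xi\cdot\theta$, and $[\theta,\theta](X,Y)=2[\theta X,\theta Y]$. The
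left-invariant Maurer--Cartan form of a Lie group is $\theta^L$.

\section{The Lie algebroids of a quasi-Poisson manifold}\label{sec:quasi}

The cotangent bundle of a Poisson manifold is a Lie algebroid. We recall what
replaces it in the quasi-Poisson case.

\begin{definition}\cite{AKM}
A \emph{quasi-Poisson structure} on a $\g$-manifold $M$ is an invariant
bivector field $P$ such that, for all functions $f,h,k$,
\begin{equation}\label{eq:jacobi}
\Cycl\,\{f,\{h,k\}\}=\tfrac14\,\rho^*\dd f\cdot[\rho^*\dd h,\rho^*\dd k].
\end{equation}
It is \emph{non-degenerate} if $\D_m=\im P^\sharp_m+\im\rho_m$ equals $T_mM$
for all $m$.
\end{definition}

Equation \eqref{eq:jacobi} is the condition $[P,P]=\phi_M$ of \cite{AKM},
written out with the conventions of \cite{BC,LS1}. For any invariant bivector
field $P$, set
\begin{equation}\label{eq:A}
A=P^\sharp+\hh\rho\rho^*,\qquad\text{so that}\qquad A+A^*=\rho\rho^*,
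\end{equation}
and define a bracket of $1$-forms by
\begin{equation}\label{eq:bracket}
[\alpha,\beta]=\Lie_{A\alpha}\beta-\iota_{A\beta}\dd\alpha
-\rho^*\beta\cdot\dd(\rho^*\alpha).
\end{equation}
By Cartan's formula, this is the bracket of \cite{LS1}.

\begin{proposition}\cite[Theorem 1]{LS1}\label{prop:LS}
If $P$ is quasi-Poisson, then $T^*M$ is a Lie algebroid with anchor $A$ and
bracket \eqref{eq:bracket}. This structure is preserved by the action of $\g$,
and
\begin{equation}\label{eq:rhostar}
\rho^*[\alpha,\beta]=(A\alpha)(\rho^*\beta)-(A\beta)(\rho^*\alpha)
+[\rho^*\alpha,\rho^*\beta].
\end{equation}
\end{proposition}

We shall also need a converse.

\begin{lemma}\label{lem:converse}
An invariant bivector field such that $A[\alpha,\beta]=[A\alpha,A\beta]$ for
all $1$-forms $\alpha,\beta$ is quasi-Poisson.
\end{lemma}

\begin{proof}
Write $H_f=P^\sharp\dd f$, $E_i=(e_i)_M$ and $f_i=E_if$, and similarly with
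upper indices. Then
\[
A\,\dd f=H_f+\hh f^iE_i,\qquad
[\dd f,\dd h]=\dd\{f,h\}+\hh(f^i\dd h_i-h^i\dd f_i).
\]
Since $[E_i,H_f]=H_{f_i}$, the terms linear in $P$ in $[A\,\dd f,A\,\dd h]$
and in $A[\dd f,\dd h]$ are both equal to
$\hh(\{f,h\}^iE_i+f^iH_{h_i}-h^iH_{f_i})$. The terms independent of $P$ differ
by
\[
\tfrac14\big(f^i([E_i,E_j]h)E^j-h^i([E_i,E_j]f)E^j+f^ih^j[E_i,E_j]\big).
\]
The three summands in parentheses are $-1$, $-1$ and $+1$ times
$\rho[\rho^*\dd f,\rho^*\dd h]$. The hypothesis therefore gives
$[H_f,H_h]-H_{\{f,h\}}=\frac14\rho[\rho^*\dd f,\rho^*\dd h]$, which is
\eqref{eq:jacobi}.
\end{proof}

Let $P$ be quasi-Poisson. Since $\g$ acts on $T^*M$ by derivations, we can form
the semi-direct product Lie algebroid $K=(M\times\g)\oplus T^*M$ (compare
\cite{BC}). Its anchor is
\[
\kappa(\xi,\alpha)=\xi_M+A\alpha,
\]
with image $\D$. Its bracket extends those of $\g$ and $\Omega^1(M)$ by
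$[\xi,\beta]=\Lie_{\xi_M}\beta$ for constant $\xi$. Define $p,q\colon K\to\g$ by
\[
p(\xi,\alpha)=\xi,\qquad q(\xi,\alpha)=\xi+\rho^*\alpha.
\]
For $r=p$ and for $r=q$, and for all sections $u,v$ of $K$,
\begin{equation}\label{eq:pq}
r[u,v]=\kappa(u)(rv)-\kappa(v)(ru)+[ru,rv].
\end{equation}
Indeed, the difference of the two sides is tensorial, so it suffices to
consider constant elements of $\g$ and $1$-forms. For $p$ the identity is then
immediate. For $q$ it follows from \eqref{eq:rhostar} and from
$\rho^*\Lie_{\xi_M}\beta=\xi_M(\rho^*\beta)+[\xi,\rho^*\beta]$.

\section{Moment maps and moment pairs}\label{sec:moment}

A symplectic action need not have a moment map, but the differential of the
moment map is always globally defined. For group-valued maps, we keep track of
the Maurer--Cartan form and of the adjoint action. (For Poisson--Lie groups, an
infinitesimal notion of this kind is studied in \cite{EN}.)

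\begin{definition}
A \emph{Maurer--Cartan pair} on a $\g$-manifold $M$ consists of a form
$\theta\in\Omega^1(M;\g)$ and a smooth map $\sigma\colon M\to\Gamma$ such that
\begin{equation}\label{eq:MC}
\dd\theta+\hh[\theta,\theta]=0,\qquad
\sigma^{-1}\dd\sigma=\ad_\theta,\qquad
\theta\rho=1-\sigma^{-1}.
\end{equation}
It is a \emph{moment pair} for the invariant bivector field $P$ if
\begin{equation}\label{eq:moment}
P^\sharp\theta^*=\hh\rho(1+\sigma).
\end{equation}
\end{definition}

Let $G$ be a Lie group with Lie algebra $\g$, not necessarily connected, with
$\Ad(G)\subset\Gamma$. For a map $\Phi\colon M\to G$, the pair
$(\Phi^*\theta^L,\Ad_\Phi)$ satisfies the first two equations in \eqref{eq:MC}.
The third says that $\Phi$ is $\g$-equivariant for the conjugation action, and
\eqref{eq:moment} is then the condition of \cite[Lemma 2.3]{AKM}. Accordingly,
$\Phi$ is called a \emph{moment map} if $(\Phi^*\theta^L,\Ad_\Phi)$ is a moment
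pair.

If $\g$ is semisimple, then $\ad$ identifies $\g$ with the Lie algebra of
$\Gamma$, and $\theta=\sigma^*\theta^L$ is the pull-back of the Maurer--Cartan
form of $\Gamma$. In this case \emph{a moment pair is the same thing as a
moment map $\sigma\colon M\to\Gamma$}. In general we have the following.

\begin{lemma}\label{lem:integrate}
Let $(\theta,\sigma)$ be a Maurer--Cartan pair on a connected, simply connected
$\g$-manifold, and suppose that $\sigma(m_0)=\Ad_{g_0}$ with $g_0\in G$. Then
there is a unique $\Phi\colon M\to G$ with $\Phi(m_0)=g_0$ and
$(\Phi^*\theta^L,\Ad_\Phi)=(\theta,\sigma)$.
\end{lemma}

\begin{proof}
By the Maurer--Cartan equation there is a unique $\Phi$ with $\Phi(m_0)=g_0$
and $\Phi^*\theta^L=\theta$. The maps $\Ad_\Phi$ and $\sigma$ have the same
logarithmic derivative, and they agree at $m_0$.
\end{proof}

A suitable $G$ always exists: take the semi-direct product of the simply
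connected group of $\g$ with $\Z$, acting through $\sigma(m_0)$.

\begin{lemma}\label{lem:moment}
For a Maurer--Cartan pair, each of the equations
\begin{equation}\label{eq:moment2}
A\theta^*=\rho,\qquad\qquad \sigma\theta A=-\rho^*
\end{equation}
is equivalent to \eqref{eq:moment}.
\end{lemma}

\begin{proof}
Transposing the last equation in \eqref{eq:MC} gives $\rho^*\theta^*=1-\sigma$.
Hence $A\theta^*=P^\sharp\theta^*+\hh\rho(1-\sigma)$, which proves the first
equivalence (cf.\ \cite[Theorem 2]{LS1}). By \eqref{eq:A}, the transpose of
$A\theta^*-\rho$ is
$\theta\rho\rho^*-\theta A-\rho^*=-\sigma^{-1}\rho^*-\theta A$, which proves the
second.
\end{proof}

\section{The canonical map to $\Gamma$}\label{sec:sigma}

A Hamiltonian action on a Poisson manifold is tangent to the symplectic leaves.
Let $(M,P)$ be a quasi-Poisson manifold, and call a point $m$
\emph{tangential} if $\im\rho_m\subset\im A_m$. By Lemma \ref{lem:moment}, a
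moment pair can exist only if all points are tangential. In contrast with the
Poisson case, this is no restriction when the form is definite.

\begin{lemma}\label{lem:tangential}
At a tangential point, $\im A_m=\D_m$ and $\ker A_m$ is the annihilator of
$\D_m$. If the form is definite, then every point is tangential, and $P$ is
non-degenerate if and only if $A$ is invertible.
\end{lemma}

\begin{proof}
We always have $\D_m=\im A_m+\im\rho_m$, so $\im A_m=\D_m$ at a tangential
point. The map $A_m^*$ takes values in $\D_m$ and has the same rank as $A_m$.
Hence $\im A^*_m=\D_m$, and $\ker A_m$ is the annihilator of this space.

Suppose that the form is definite and $A_m\alpha=0$. From
\begin{equation}\label{eq:quadratic}
2\la\alpha,A\alpha\ra=\rho^*\alpha\cdot\rho^*\alpha
\end{equation}
we get $\rho^*\alpha=0$, and then $P^\sharp\alpha=0$. So $\alpha$ annihilates
$\D_m$. The rank of $A_m$ is thus at least $\dim\D_m$, and $\im A_m=\D_m$.
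\end{proof}

Let $\kk_m=\ker\kappa_m$ be the isotropy Lie algebra of $K$ at $m$. By
\eqref{eq:pq}, the restrictions of $p$ and $q$ to $\kk_m$ are Lie algebra
homomorphisms. The kernel of the first is the ideal $\n_m=\ker A_m$.

\begin{proposition}\label{prop:sigma}
At a tangential point $m$, the formula
\begin{equation}\label{eq:sigma}
\sigma(m)\xi=\xi-\rho^*\alpha,\qquad\text{where }A_m\alpha=\xi_M(m),
\end{equation}
defines an element $\sigma(m)\in\Gamma$, and $q=\sigma(m)\,p$ on $\kk_m$. The
second component of any moment pair is given by \eqref{eq:sigma}.
\end{proposition}

\begin{proof}
Since $m$ is tangential, $p\colon\kk_m\to\g$ is onto. By Lemma
\ref{lem:tangential}, $\rho^*$ vanishes on $\n_m$, and hence so does $q$.
Therefore $q=\sigma(m)\,p$ for a unique Lie algebra endomorphism $\sigma(m)$ of
$\g$. Evaluating on $(\xi,-\alpha)\in\kk_m$ gives \eqref{eq:sigma}. By
\eqref{eq:quadratic},
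\[
\sigma(m)\xi\cdot\sigma(m)\xi
=\xi\cdot\xi-2\la\alpha,A\alpha\ra+\rho^*\alpha\cdot\rho^*\alpha=\xi\cdot\xi,
\]
so $\sigma(m)\in\Gamma$. Given a moment pair $(\theta,\sigma')$, we may take
$\alpha=\theta^*\xi$ in \eqref{eq:sigma}, and we find
$\sigma=1-\rho^*\theta^*=\sigma'$.
\end{proof}

We call $\sigma$ the \emph{canonical map} of $(M,P)$.

\begin{proposition}\label{prop:ode}
Suppose that there is a smooth bundle map $\lambda\colon M\times\g\to T^*M$ with
$A\lambda=\rho$. Then the canonical map is smooth, and for $\zeta\in\g$ and
$\beta\in T^*M$,
\begin{equation}\label{eq:ode}
(\sigma^{-1}\dd\sigma)(\zeta_M)=\ad_{\zeta-\sigma^{-1}\zeta},\qquad
(\sigma^{-1}\dd\sigma)(A\beta)=-\ad_{\sigma^{-1}\rho^*\beta}.
\end{equation}
If $\g$ is semisimple, then $\sigma\colon M\to\Gamma$ is a moment map.
\end{proposition}

\begin{proof}
Smoothness is clear from $\sigma=1-\rho^*\lambda$. For $\xi\in\g$, the section
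$u=(\xi,-\lambda\xi)$ of $K$ has $\kappa(u)=0$, $pu=\xi$ and $qu=\sigma\xi$. For
any section $v$ we then have $\kappa[v,u]=0$, so $q[v,u]=\sigma p[v,u]$. By
\eqref{eq:pq}, this reads
\[
\kappa(v)(\sigma\xi)+[qv,\sigma\xi]=\sigma[pv,\xi].
\]
That is, $(\sigma^{-1}\dd\sigma)(\kappa v)=\ad_{pv-\sigma^{-1}qv}$. Taking
$v=(\zeta,0)$ and $v=(0,\beta)$ gives \eqref{eq:ode}.

If $\g$ is semisimple, define $\theta$ by $\sigma^{-1}\dd\sigma=\ad_\theta$. As
$\ad$ is injective, $\theta$ satisfies the Maurer--Cartan equation, and
\eqref{eq:ode} becomes $\theta\rho=1-\sigma^{-1}$ and $\sigma\theta A=-\rho^*$.
Now apply Lemma \ref{lem:moment}.
\end{proof}

\section{Non-degenerate quasi-Poisson manifolds}\label{sec:nondeg}

Inverting a non-degenerate Poisson bivector gives a symplectic form, and no
moment map is needed to do so. We now prove the corresponding statement for
quasi-Poisson structures.

\begin{definition}\label{def:qham}
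A \emph{quasi-Hamiltonian structure} on a $\g$-manifold $M$ consists of an
invariant $2$-form $\om$ and a Maurer--Cartan pair $(\theta,\sigma)$ such that
\begin{enumerate}
\item[(a)] $\dd\om=\eta$, where $\eta=\frac1{12}\theta\cdot[\theta,\theta]$,
\item[(b)] $\om^\flat\rho=\hh\theta^*(1+\sigma^{-1})$,
\item[(c)] $\ker\om_m=\rho_m(\ker(1+\sigma(m)))$ for all $m\in M$.
\end{enumerate}
\end{definition}

For $(\theta,\sigma)=(\Phi^*\theta^L,\Ad_\Phi)$, these are the axioms of
\cite{AMM} as stated in \cite[Definition 10.1]{AKM}. In particular, for
semisimple $\g$ they define a quasi-Hamiltonian space with moment map
$\sigma\colon M\to\Gamma$.

\begin{lemma}\label{lem:key}
Let $P$ be an invariant bivector field with $A$ invertible, and let
$(\theta,\sigma)$ be a moment pair for $P$. Then
\begin{equation}\label{eq:inverse}
\big(P^\sharp+\hh\rho\rho^*\big)^{-1}=\om^\flat+\hh\theta^*\theta
\end{equation}
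for an invariant $2$-form $\om$, and $P$ is quasi-Poisson if and only if
$\dd\om=\eta$.
\end{lemma}

\begin{proof}
Let $B=A^{-1}$. By \eqref{eq:moment2}, $B\rho=\theta^*$ and
$\rho^*B=-\sigma\theta$. Hence $B+B^*=B(A^*+A)B^*=\theta^*\theta$, and
\eqref{eq:inverse} holds with $\om^\flat$ the skew-symmetric part of the
invariant tensor $B$.

Let $X,Y$ be vector fields, and put $x=\theta X$, $y=\theta Y$. We compute the
bracket \eqref{eq:bracket} of $BX=\iota_X\om+\hh x\cdot\theta$ and $BY$. First,
\[
\Lie_X\iota_Y\om-\iota_Y\dd\iota_X\om=\iota_{[X,Y]}\om+\iota_Y\iota_X\dd\om.
\]
Next, the Maurer--Cartan equation gives $\iota_X\dd\theta=-[x,\theta]$ and
$Xy-Yx=\theta[X,Y]-[x,y]$. Therefore
\begin{align*}
\Lie_X(y\cdot\theta)-\iota_Y\dd(x\cdot\theta)
&=(Xy-Yx)\cdot\theta+2y\cdot\dd x-y\cdot[x,\theta]+x\cdot[y,\theta]\\
&=(\theta[X,Y])\cdot\theta+2y\cdot\dd x+[x,y]\cdot\theta.
\end{align*}
Finally, since $\sigma^{-1}\dd\sigma=\ad_\theta$,
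\[
\rho^*BY\cdot\dd(\rho^*BX)=\sigma y\cdot\dd(\sigma x)
=y\cdot\dd x+[x,y]\cdot\theta.
\]
Add the first expression to half the second, and subtract the third. Since
$\iota_Y\iota_X\eta=\hh[x,y]\cdot\theta$, the result is
\[
[BX,BY]=B[X,Y]+\iota_Y\iota_X(\dd\om-\eta).
\]
Thus $A$ preserves brackets if and only if $\dd\om=\eta$. We conclude by
Proposition \ref{prop:LS} and Lemma \ref{lem:converse}.
\end{proof}

\begin{theorem}\label{th:equivalence}
Let $M$ be a $\g$-manifold. Every quasi-Poisson structure $P$ on $M$ with $A$
invertible has a unique moment pair, namely
\[
\theta^*=A^{-1}\rho,\qquad \sigma=1-\rho^*A^{-1}\rho.
\]
Equation \eqref{eq:inverse} defines a bijection between these quasi-Poisson
structures and the quasi-Hamiltonian structures $(\om,\theta,\sigma)$ on $M$.

In particular, if the form is definite, the non-degenerate quasi-Poisson
structures on $M$ are in bijection with the quasi-Hamiltonian structures. If
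moreover $\g$ is semisimple, each of them has a unique moment map
$M\to\Gamma$.
\end{theorem}

\begin{proof}
Let $P$ be quasi-Poisson with $A$ invertible. Uniqueness of the moment pair
follows from Lemma \ref{lem:moment} and Proposition \ref{prop:sigma}. For
existence, define $\theta$ and $\sigma$ as in the statement. Then $\sigma$ is
the canonical map, and so takes values in $\Gamma$. Transposing
$\rho^*\theta^*=1-\sigma$ and $A\theta^*=\rho$, we obtain
\[
\theta\rho=1-\sigma^{-1},\qquad
\theta A=\theta\rho\rho^*-\theta A^*=-\sigma^{-1}\rho^*.
\]
Since $A$ is onto, the second equation in \eqref{eq:ode} now says that
$\sigma^{-1}\dd\sigma=\ad_\theta$. The form
$\bar\theta=\sigma\theta=-\rho^*A^{-1}$ satisfies
$\dd\bar\theta=\hh[\bar\theta,\bar\theta]$, by \eqref{eq:rhostar} and because
$A$ preserves brackets. On the other hand,
$\dd\bar\theta=\sigma(\dd\theta+[\theta,\theta])$. Hence
$\dd\theta+\hh[\theta,\theta]=0$, and $(\theta,\sigma)$ is a moment pair.

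Let $\om$ be given by Lemma \ref{lem:key}, so that axiom (a) holds. Axiom (b)
follows from $\om^\flat\rho=\theta^*-\hh\theta^*(1-\sigma^{-1})$, and it implies
the inclusion $\supset$ in (c). If $\om^\flat X=0$, then
$A^{-1}X=\hh\theta^*\theta X$, so $X=\rho\xi$ with $\xi=\hh\theta X$. Applying
$\theta$ gives $2\xi=\xi-\sigma^{-1}\xi$, that is, $\sigma\xi=-\xi$. This proves
(c).

Conversely, let $(\om,\theta,\sigma)$ be a quasi-Hamiltonian structure, and put
$B=\om^\flat+\hh\theta^*\theta$. By (b) and \eqref{eq:MC}, we have
$B\rho=\theta^*$ and $B^*\rho=-\theta^*\sigma^{-1}$. The transpose of the latter
is $\rho^*B=-\sigma\theta$. Thus $BX=0$ implies $\theta X=0$, and then
$\om^\flat X=0$. By (c), $X=\rho\xi$ with $\sigma\xi=-\xi$, whence
$2\xi=\theta X=0$. So $B$ is invertible. It is also invariant, because
\eqref{eq:MC} gives
\[
\Lie_{\xi_M}\theta=\dd(\xi-\sigma^{-1}\xi)-[\xi-\sigma^{-1}\xi,\theta]
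=-[\xi,\theta].
\]
Its inverse $A$ satisfies $A\theta^*=\rho$ and
$A+A^*=A\theta^*\theta A^*=\rho\rho^*$. Hence $P^\sharp=A-\hh\rho\rho^*$ defines
an invariant bivector field, with moment pair $(\theta,\sigma)$. It is
quasi-Poisson by Lemma \ref{lem:key}. By uniqueness of the moment pair, the two
constructions are mutually inverse. The last assertions follow from Lemma
\ref{lem:tangential}.
\end{proof}

\begin{remark}
Expanding $(A-\hh\rho\rho^*)(B-\hh\theta^*\theta)$ gives
$P^\sharp\om^\flat=1-\frac14\rho(\theta-\sigma\theta)$. When a moment map is
given, this is the relation between $P$ and $\om$ in \cite[Theorem 10.3]{AKM},
so our bijection extends theirs. For an indefinite form, a non-degenerate $P$
has a moment pair only if $A$ is invertible, by Lemmas \ref{lem:moment} and
\ref{lem:tangential}. The hypothesis of the theorem therefore cannot be
weakened. It fails for $\mathfrak{sl}(2,\R)$ acting on the projective line with
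$P=0$, where $A=0$.
\end{remark}

We now return to the setting of \cite{AKM}. Let $G$ be compact and connected,
with a positive definite form on $\g$, and let $(M,P)$ be a connected
non-degenerate quasi-Poisson $G$-manifold. Since
$\sigma^{-1}\dd\sigma=\ad_\theta$, the class of $\sigma(m)$ in $\Gamma/\Ad(G)$
does not depend on $m$. We call it the \emph{twist} of $(M,P)$.

\begin{corollary}\label{cor:compact}
If the twist is trivial, then $(M,P)$ determines a homomorphism
$\chi\colon\pi_1(M)\to Z(G)$ to the center of $G$. There is a moment map
$M\to G$ if and only if the twist and $\chi$ are both trivial. The twist is
trivial in each of the following cases:
\begin{enumerate}
\item[(a)] $\g$ is semisimple and has no outer automorphisms,
\item[(b)] some point of $M$ is fixed by a maximal torus,
\item[(c)] $M$ is compact, with non-zero Euler characteristic.
\end{enumerate}
In these cases, if $M$ is simply connected or $G$ has trivial center, then $M$
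is a quasi-Hamiltonian $G$-space in the sense of \cite{AMM}.
\end{corollary}

\begin{proof}
A moment map $\Phi\colon M\to G$ has $\Ad_\Phi=\sigma$, so it can exist only if
the twist is trivial. In that case, Lemma \ref{lem:integrate} gives a moment map
$\tilde\Phi$ on the universal cover, unique up to a constant factor in $Z(G)$.
For a deck transformation $\gamma$ we thus have
$\tilde\Phi\circ\gamma=\chi(\gamma)\tilde\Phi$, with $\chi$ independent of the
choice of $\tilde\Phi$. The map $\tilde\Phi$ descends to $M$ exactly when $\chi$
is trivial, and it is then $G$-equivariant because $G$ is connected.

Case (a) is clear. If a maximal torus fixes $m$, then $\sigma(m)$ is the
identity on its Lie algebra, by \eqref{eq:sigma}. An automorphism of a compact
Lie algebra with this property is inner. Case (c) reduces to (b), since the
fixed point set of a torus has the same Euler characteristic as $M$.
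\end{proof}

\begin{example}
Let $G\times G$ act on $G$ by $(g_1,g_2).g=g_1gg_2^{-1}$, and let $P=0$. In the
left trivialization, $\rho(\xi_1,\xi_2)=\xi_2-\Ad_{g^{-1}}\xi_1$ and $A=1$.
Hence $\om=0$ and
\[
\sigma(g)(\xi_1,\xi_2)=(\Ad_g\xi_2,\Ad_{g^{-1}}\xi_1).
\]
The twist is the exchange of the two factors. This explains the absence of a
moment map in \cite[Example 5.2]{AKM}, and agrees with the description of $G$ as
a twisted conjugacy class in \cite{BY}.
\end{example}

\section{The generalized foliation of a quasi-Poisson manifold}\label{sec:foli}

Every Poisson manifold is a union of symplectic leaves. For a quasi-Poisson
manifold, $\D$ is the image of the anchor of a Lie algebroid, and is therefore
integrable \cite{BC}. Theorem \ref{th:equivalence} supplies the structure on
its leaves.

\begin{theorem}\label{th:foliation}
Let $(M,P)$ be a quasi-Poisson manifold all of whose points are tangential, as
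is always the case for a definite form. Then every leaf $N$ of $\D$ has a
canonical quasi-Hamiltonian structure $(\om_N,\theta_N,\sigma|_N)$, where
$\sigma$ is the canonical map of $M$. Moreover,
$\det\sigma=(-1)^{\dim N}$ on $N$.
\end{theorem}

\begin{proof}
Let $i\colon N\to M$ be the inclusion. The action and the bivector field are
tangent to $N$. They define a quasi-Poisson structure on $N$, with
$A=i_*A_Ni^*$ along $N$. By Lemma \ref{lem:tangential}, $A_N$ is onto, hence
invertible, so Theorem \ref{th:equivalence} applies. By \eqref{eq:sigma}, the
canonical map of $N$ is $\sigma|_N$. Finally,
\[
\det(1-\rho_N^*A_N^{-1}\rho_N)=\det(1-A_N^{-1}\rho_N\rho_N^*)
=\det(-A_N^{-1}A_N^*)=(-1)^{\dim N}.\qedhere
\]
\end{proof}

For example, if $G$ is compact and semisimple, and $\g$ has no outer
automorphisms, then all leaves of all quasi-Poisson $G$-manifolds are
even-dimensional.

\section{Existence of moment maps}\label{sec:exist}

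On a degenerate Poisson manifold, the moment maps of the leaves need not fit
together smoothly, even for a semisimple group. The same happens for
quasi-Poisson manifolds.

\begin{example}\label{ex:su2}
Let $\g=\mathfrak{su}(2)$ act on $M=\g$ by the adjoint action, so that
$\rho_x=\ad_x$. For $t\in\R$, let $P_t$ be $t$ times the linear Poisson
structure, $P_t^\sharp=t\ad_x$. Both sides of \eqref{eq:jacobi} vanish, since
$\rho$ has rank at most $2$. Here $A=\ad_x(t-\hh\ad_x)$. For $t\ne0$ we obtain
the moment map
\[
\sigma(x)=(t+\hh\ad_x)(t-\hh\ad_x)^{-1}.
\]
For $t=0$ and $x\neq 0$, $\sigma(x)$ is the half-turn about the axis $\R x$,
while $\sigma(0)=1$. So $P_0$ has no moment map near the origin.
\end{example}

To locate the obstruction we need two lemmas. The first is proved in Appendix
\ref{app:inner}.

\begin{lemma}\label{lem:inner}
Let $\n$ be an ideal in a Lie algebra $\kk$, with $\kk/\n$ semisimple, and let
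$\kk$ act on $\n^*$ by the dual of the adjoint action. Suppose that for each
$u\in\kk$ there is a bounded set $C_u\subset\n$ such that
$u.\mu\in C_u.\mu$ for all $\mu\in\n^*$. Then $\kk$ is the sum of $\n$ and the
centralizer of $\n$.
\end{lemma}

For the second, consider a Lie algebroid structure on a trivial bundle
$U\times V$, with $U\subset\R^n$ open. It is given by the anchor
$\kappa_x\colon V\to\R^n$ and by the bracket of constant sections,
$c_x\colon\wedge^2V\to V$. The values and first derivatives of these maps at a
point form an element $j=(\kappa,\p\kappa,c,\p c)$ of a finite-dimensional
vector space $J$, which depends only on $n$ and $V$. We call $j\in J$ an
\emph{algebroid jet} if it arises in this way from some Lie algebroid. We write
$\p_y$ for the derivative in the direction $y\in\R^n$. The following is proved
in Appendix \ref{app:persist}.

\begin{lemma}\label{lem:persist}
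Let $\g$ be semisimple, let $j_0=(\kappa,\p\kappa,c,\p c)$ be an algebroid jet,
and let $f_0\colon\g\to\ker\kappa$ be a Lie algebra homomorphism such that
$(\p_y\kappa)(f_0\xi)\in\im\kappa$ for all $y$ and $\xi$. Then there are an open
neighborhood $\mathcal W$ of $j_0$ in $J$ and a smooth map
$F\colon\mathcal W\to\Hom(\g,V)$, with $F(j_0)=f_0$, such that for every
algebroid jet $j\in\mathcal W$ the anchor of $j$ vanishes on the image of
$F(j)$.
\end{lemma}

In the next statement, the words ``Lipschitz'' and ``bounded'' refer to any
system of local coordinates.

\begin{theorem}\label{th:existence}
Let $\g$ be semisimple, let $(M,P)$ be a quasi-Poisson $\g$-manifold, and let
$m\in M$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] Some neighborhood of $m$ has a moment map with values in $\Gamma$.
\item[(b)] The canonical map is defined and Lipschitz on a neighborhood of $m$.
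\item[(c)] For each $\xi\in\g$, the equation $A\alpha=\xi_M$ has a bounded,
possibly discontinuous, solution $\alpha$ near $m$.
\item[(d)] The point $m$ is tangential, and $\kk_m$ acts on its ideal $\n_m$ by
inner derivations.
\item[(e)] For each $\xi\in\g$, there is a smooth $1$-form $\alpha$ such that
$\xi_M-A\alpha$ and its first derivatives vanish at $m$.
\end{enumerate}
There is a moment map $M\to\Gamma$ if and only if these conditions hold at
every point. It is then unique, and equal to the canonical map.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:sigma}, a moment map on an open set coincides with the
canonical map. This gives (a)$\Rightarrow$(b), and reduces the last assertions
to the equivalence. Choose coordinates centered at $m$. They trivialize $K$,
with fiber $V=\g\oplus(\R^n)^*$.

(b)$\Rightarrow$(c). Apply Theorem \ref{th:foliation} to a small neighborhood of
$m$. On each leaf $N$ we have $\ad_{\theta_N}=\sigma^{-1}\dd(\sigma|_N)$. Since
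$\sigma$ is Lipschitz, $\sigma^{-1}=\sigma^*$ is bounded, and $\ad$ is
injective, there is a constant $C$, independent of $N$, such that
$|\theta_N(X)|\le C|X|$ for all $X\in TN$. For $x\in N$, let $\alpha(x)$ be the
extension of $\theta_N^*\xi\in T_x^*N$ by zero on the Euclidean orthogonal
complement of $T_xN$. Then $\alpha$ is bounded, and $A\alpha=\xi_M$.

Each of (c), (d), (e) implies that $m$ is tangential, which we assume from now
on. Write $\kk=\kk_m$ and $\n=\n_m$. Then $\kk/\n\cong\g$ via $p$, and $\n$ is
the annihilator of $\D_m=\im\kappa_m$. Extend $u\in\kk$ and $\beta\in\n$ to
constant sections. Since $A\beta$ and $\rho^*\beta$ vanish at $m$, Equation
\eqref{eq:bracket} shows that $[u,\beta]=\Lie_{\kappa(u)}\beta$ at $m$. The
vector field $\kappa(u)$ vanishes at $m$, so
\begin{equation}\label{eq:normal}
\la[u,\beta],y\ra=\la\beta,(\p_y\kappa)(u)\ra,\qquad y\in T_mM.
\end{equation}
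The centralizer of $\n$ in $\kk$ is therefore
\[
\mathfrak z=\{u\in\kk\mid(\p_y\kappa)(u)\in\D_m\text{ for all }y\},
\]
and (d) says that $p(\mathfrak z)=\g$.

(c)$\Rightarrow$(d). Let $u=(\xi,\alpha_0)\in\kk$, and let $\alpha$ be a bounded
solution of $A\alpha=\xi_M$. For $y\in T_mM$ and small $\epsilon>0$, the element
$w_\epsilon=(0,\alpha_0+\alpha(\epsilon y))$ of $V$ satisfies
$\kappa_{\epsilon y}(u-w_\epsilon)=0$. Its norm is bounded by a constant
depending only on $u$. Let $w$ be a limit point of $w_\epsilon$ as
$\epsilon\to0$. Then $\kappa_m(w)=\kappa_m(u)=0$, so $w\in\n$. Any $\beta\in\n$
annihilates the image of $\kappa_m$, and hence
\[
\big\la\beta,\,\epsilon^{-1}(\kappa_{\epsilon y}-\kappa_m)(u-w_\epsilon)\big\ra=0.
\]
Passing to the limit and using \eqref{eq:normal}, we find
$\la[u-w,\beta],y\ra=0$. Every element of $\n^*$ is given by some $y$, so Lemma
\ref{lem:inner} applies and yields (d).

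(d)$\Leftrightarrow$(e). Write a $1$-form as $\alpha=\alpha_0+\alpha_1$, with
$\alpha_0$ constant and $\alpha_1(m)=0$, and put $u=(\xi,-\alpha_0)$. At $m$, the
vector field $\xi_M-A\alpha$ has value $\kappa_m(u)$ and derivatives
$(\p_y\kappa)(u)-A_m\p_y\alpha_1$. Since $\im A_m=\D_m$, all of these vanish for
some $\alpha_1$ if and only if $u\in\mathfrak z$.

(d)$\Rightarrow$(a). The homomorphism $p\colon\mathfrak z\to\g$ is onto. By
Levi's theorem there is a homomorphism $f_0\colon\g\to\mathfrak z$ with
$pf_0=1$. Let $j(x)$ be the algebroid jet of $K$ at $x$, and apply Lemma
\ref{lem:persist} to $j(m)$ and $f_0$. After shrinking $\mathcal W$, we may
assume that $pF(j)$ is invertible for all $j\in\mathcal W$. For $x$ near $m$,
define $\lambda_x\colon\g\to T_x^*M$ by
\begin{equation}\label{eq:lambda}
F(j(x))\,\big(pF(j(x))\big)^{-1}\xi=(\xi,-\lambda_x\xi).
\end{equation}
Then $\lambda$ is smooth and $A\lambda=\rho$. By Proposition \ref{prop:ode},
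$\sigma$ is a moment map near $m$.
\end{proof}

\begin{corollary}\label{cor:codim}
Let $\g$ be semisimple and let $m$ be tangential. There is a $\Gamma$-valued
moment map near $m$ if the Lie algebra $\n_m$ is semisimple, or if the
codimension of the leaf through $m$ is less than the dimension of every
non-trivial real representation of $\g$. In particular, if the form is definite
and all leaves have codimension at most $2$, there is a moment map
$M\to\Gamma$.
\end{corollary}

\begin{proof}
We check (d). In the first case all derivations of $\n_m$ are inner. In the
second, a homomorphic section $\g\to\kk_m$ of $p$ makes $\n_m$ a representation
of $\g$ whose dimension is the codimension of the leaf, and which is therefore
trivial. A compact semisimple Lie algebra has no non-trivial real
representation of dimension at most $2$.
\end{proof}

Example \ref{ex:su2} shows that the bound $2$ is sharp. The next example shows
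that semisimplicity cannot be dropped from Theorem \ref{th:existence}.

\begin{example}
Let $\g=\R$ act on $S^1\times\R$, with coordinates $(\varphi,s)$, by the vector
field $\p_\varphi$, and let $P=s^2\p_\varphi\wedge\p_s$. For $s\ne0$, the map $A$
is invertible and $\sigma=1$. Since $\p_\varphi-A(2\,\dd\varphi)=-2s^2\p_s$,
condition (e) holds along $s=0$ as well. But $\sigma=-1$ there, so there is no
moment pair.
\end{example}

\begin{remark}
For a semisimple Lie algebra preserving an ordinary Poisson structure $P_0$,
conditions (c), (d), (e), with $A=P_0^\sharp$ and the Koszul bracket, are
equivalent to the existence of a $\g^*$-valued moment map near $m$. Indeed, a
moment map gives (c), and the arguments above lead from any of the three
conditions to a smooth $\lambda$ with $P_0^\sharp\lambda=\rho$. Each symplectic
leaf is then invariant, and has a unique equivariant moment map $\Phi_0$. These
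maps fit together smoothly, because
$\la\Phi_0,[\xi,\zeta]\ra=P_0(\lambda\xi,\lambda\zeta)$ and $\g=[\g,\g]$.
\end{remark}

\section{Stability of moment maps}\label{sec:stab}

By Example \ref{ex:su2}, a limit of Hamiltonian quasi-Poisson structures need
not be Hamiltonian. On a compact manifold, however, being Hamiltonian is an open
condition.

\begin{theorem}\label{th:stability}
Let $\g$ be semisimple, and let $G$ be either $\Gamma$ or a connected Lie group
with Lie algebra $\g$. Let $(\rho,P)$ be a quasi-Poisson structure on a compact
manifold $M$, with moment map $\Phi\colon M\to G$. Then every quasi-Poisson
structure $(\rho',P')$ sufficiently $C^2$-close to $(\rho,P)$ has a moment map
$\Phi'\colon M\to G$. It can be chosen so that $\Phi'\to\Phi$ uniformly as
$(\rho',P')\to(\rho,P)$.
\end{theorem}

\begin{proof}
Condition (d) of Theorem \ref{th:existence} holds at every point. The proof of
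(d)$\Rightarrow$(a) thus provides finitely many compact coordinate balls $U_i$,
whose interiors cover $M$, and maps $F_i$ on open sets
$\mathcal W_i\supset j(U_i)$, with $pF_i$ invertible. The algebroid jet $j(x)$
depends polynomially on the $2$-jets of $\rho$ and $P$ at $x$. Hence the jets
$j'(x)$ of a sufficiently $C^2$-close structure also lie in $\mathcal W_i$, for
all $x\in U_i$. Formula \eqref{eq:lambda} then gives a smooth solution of
$A'\lambda'=\rho'$ on $U_i$, uniformly close to $\lambda$. By Proposition
\ref{prop:ode}, the canonical map $\sigma'=1-(\rho')^*\lambda'$ is a moment map
on $M$, and it is uniformly close to $\sigma=\Ad_\Phi$. We can therefore write
$\sigma'=\sigma\exp(\ad_\zeta)$ with $\zeta\colon M\to\g$ smooth and small. The
map $\Phi'=\Phi\exp\zeta$ has $\Ad_{\Phi'}=\sigma'$. It defines the same moment
pair as $\sigma'$, and so it is a moment map.
\end{proof}

\appendix

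\section{A criterion for derivations to be inner}\label{app:inner}

We prove Lemma \ref{lem:inner}. We use the theorem of Duflo and Vergne
\cite{DV}: for any Lie algebra $\h$, a coadjoint stabilizer $\h_\mu$ of minimal
dimension is Abelian.

The radical $\rr$ of $\kk$ is contained in $\n$. Let $\mathfrak l$ be a Levi
subalgebra of $\kk$, and let $\s$ be the ideal of $\mathfrak l$ complementary to
$\mathfrak l\cap\n$. Then $\kk=\s+\n$ and $[\s,\n]\subset\rr$. It suffices to
show that $[\s,\n]=0$.

Suppose not. Let $\rr=\rr_0\supset\rr_1\supset\cdots$ be the derived series,
which consists of ideals of $\kk$, and let $i$ be the largest index with
$[\s,\n]\subset\rr_i$. By complete reducibility, $\bar\n=\n/\rr_{i+1}$
decomposes as
\[
\bar\n=\h\oplus W,
\]
where $\h$ is the subalgebra of $\s$-invariants and $W=[\s,\bar\n]\ne0$. The
actions of $\h$ and $\s$ commute, so $[\h,W]\subset W$. Since
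$W\subset\rr_i/\rr_{i+1}$, we have $[W,W]=0$. The dual
$\bar\n^*=\h^*\oplus W^*$ is a $\kk$-submodule of $\n^*$, on which $\n$ acts
through $\bar\n$.

Choose $\mu\in\h^*$ with $\h_\mu$ Abelian, and let $\nu\in W^*$ and $u\in\s$. By
hypothesis, for each $\epsilon>0$ there are $a_\epsilon\in\h$ and
$w_\epsilon\in W$, bounded independently of $\epsilon$, such that
\[
u.(\mu+\epsilon\nu)=(a_\epsilon+w_\epsilon).(\mu+\epsilon\nu).
\]
Here $u.\mu=0$ and $w_\epsilon.\mu=0$. The terms $u.\nu$ and $a_\epsilon.\nu$
lie in $W^*$, while $a_\epsilon.\mu$ and $w_\epsilon.\nu$ lie in $\h^*$.
Separating components,
\[
u.\nu=a_\epsilon.\nu,\qquad a_\epsilon.\mu=-\epsilon\,w_\epsilon.\nu.
\]
A limit point $a$ of $a_\epsilon$ as $\epsilon\to0$ therefore satisfies
$a\in\h_\mu$ and $u.\nu=a.\nu$.

Let $u'\in\s$, and let $a'\in\h_\mu$ be obtained in the same way, for the same
$\nu$. Then $u.(u'.\nu)=u.(a'.\nu)=a'.(a.\nu)$, and similarly
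$u'.(u.\nu)=a.(a'.\nu)$. As $[a,a']=0$, we get $[u,u'].\nu=0$. Since
$\s=[\s,\s]$ and $\nu$ was arbitrary, $\s$ acts trivially on $W$. This gives
$W\subset\h$, contradicting $W\neq0$. \qed

\section{Persistence of semisimple isotropy}\label{app:persist}

We prove Lemma \ref{lem:persist} by adapting the implicit function argument of
Nijenhuis and Richardson \cite{NR}. For compact $\g$, the lemma is related to
the smooth Levi decomposition of Monnier and Zung \cite{MZ}, which we do not
use.

For an algebroid jet, the Lie algebroid axioms applied to constant sections
give
\begin{gather}
\kappa(c(u,v))=(\p_{\kappa u}\kappa)(v)-(\p_{\kappa v}\kappa)(u),\label{eq:B1}\\
\Cycl\big(c(u,c(v,w))+(\p_{\kappa u}c)(v,w)\big)=0.\label{eq:B2}
\end{gather}
Let $Y=\Hom(\g,\R^n)\oplus\Hom(\wedge^2\g,V)$. For any $j\in J$ and
$f\in\Hom(\g,V)$, define $E(j,f)\in Y$ to be the pair
\[
\xi\mapsto\kappa f\xi,\qquad(\xi,\zeta)\mapsto c(f\xi,f\zeta)-f[\xi,\zeta].
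\]
Let $S_{j,f}\colon Y\to\Hom(\wedge^2\g,\R^n)\oplus\Hom(\wedge^3\g,V)$ be the
linear map that sends $(y,w)$ to the pair
\begin{gather}
\kappa\,w(\xi,\zeta)+y[\xi,\zeta]-(\p_{y\xi}\kappa)(f\zeta)
+(\p_{y\zeta}\kappa)(f\xi),\label{eq:S1}\\
\Cycl\big(c(f\xi_1,w(\xi_2,\xi_3))+w(\xi_1,[\xi_2,\xi_3])
+(\p_{y\xi_1}c)(f\xi_2,f\xi_3)\big).\label{eq:S2}
\end{gather}
Substituting $(y,w)=E(j,f)$, and using \eqref{eq:B1}, \eqref{eq:B2} and the
Jacobi identity of $\g$, we find that
\begin{equation}\label{eq:bianchi}
S_{j,f}\,E(j,f)=0\quad\text{for every algebroid jet $j$ and every $f$.}
\end{equation}

By hypothesis $E(j_0,f_0)=0$. Let $S=S_{j_0,f_0}$, and let $T$ be the derivative
of $E(j_0,\cdot)$ at $f_0$. With $\kappa$ and $c$ now taken from $j_0$, we have
$Th=(\kappa h,\delta h)$, where
\[
(\delta h)(\xi,\zeta)=c(f_0\xi,h\zeta)-c(f_0\zeta,h\xi)-h[\xi,\zeta].
\]
We claim that $\ker S=\im T$. Differentiating \eqref{eq:bianchi} with respect to
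$f$ gives $ST=0$. Conversely, let $S(y,w)=0$. The last two terms of
\eqref{eq:S1} lie in $\im\kappa$, by the hypothesis on $f_0$, and hence so does
$y[\xi,\zeta]$. Since $\g=[\g,\g]$, we can write $y=\kappa h$. After subtracting
$Th$, we may assume that $y=0$. Then \eqref{eq:S1} shows that $w$ takes values in
the Lie algebra $\ker\kappa$, which is a $\g$-module via $f_0$, and
\eqref{eq:S2} shows that $w$ is a $2$-cocycle. By Whitehead's second lemma,
$w=\delta h'$ for some $h'\colon\g\to\ker\kappa$. Thus $(0,w)=Th'$, which proves
the claim.

Choose a complement $Y'$ to $\im T$ in $Y$, and let $\pi\colon Y\to\im T$ be the
projection along $Y'$. The map $\pi E(j_0,\cdot)$ is a submersion at $f_0$. By
the implicit function theorem, there is a smooth map $F$ on an open neighborhood
$\mathcal W$ of $j_0$ in $J$, with $F(j_0)=f_0$ and $E(j,F(j))\in Y'$. By the
claim, $S$ is injective on $Y'$. After shrinking $\mathcal W$, the same is true
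of $S_{j,F(j)}$ for all $j\in\mathcal W$. If $j\in\mathcal W$ is an algebroid
jet, Equation \eqref{eq:bianchi} now forces $E(j,F(j))=0$. The first component
of this equation is the assertion of the lemma. \qed

\end{document}
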